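\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\indic}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\tb}{{\boldsymbol t}}
\newcommand{\sbb}{{\boldsymbol s}}
\newcommand{\ob}{{\boldsymbol 0}}
\newcommand{\eb}{{\boldsymbol e}}
\newcommand{\taub}{{\boldsymbol\tau}}
\newcommand{\hJ}{\hat J}
\newcommand{\eps}{\varepsilon}

\title{Critical Green's functions from a resolvent identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

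\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of a theorem of Brydges, Helmuth and Holmes: in
  dimensions $d\ge5$ and at weak coupling, the critical Green's functions
  of the lattice Edwards model and of the one- and two-component
  $g|\varphi|^4$ models are asymptotic to a constant times $|x|^{2-d}$.

  No expansion is derived or summed. The inverse of the Green's function
  is bounded by an a priori estimate, which comes from one resolvent
  identity. The rest of the argument uses positivity and Taylor's formula
  for the free Green's function.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Above four dimensions, the critical two-point function of a ferromagnet or
of a self-avoiding walk should decay like the Green's function of a free
random walk. Mean-field bounds for spin models were obtained from random
walk representations in~\cite{Aiz82,Fro82}, while exact asymptotics have
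relied on the lace expansion~\cite{BS85}. This paper gives a new proof of
the following result of Brydges, Helmuth and Holmes~\cite{BHH21}. The terms
in it are defined in Section~\ref{sec:green}, where it is restated as
Theorem~\ref{thm:main}.

\begin{theorem}
  \label{thm:intro}
  Let $d\ge5$, and let $G$ be the critical Green's function of the lattice
  Edwards model, or of the $g|\varphi|^4$ model with one or two components.
  If $g>0$ is small enough, then $|x|^{d-2}G(x)$ converges to a positive
  and finite limit as $|x|\to\infty$.
\end{theorem}

The one-component case is due to Sakai~\cite{Sakai15}. In all cases the
main difficulty is to show that the convolution inverse of $G$ decays
quickly. In~\cite{BHH21} this inverse is written as a series indexed by
laces, and each term is bounded by a diagram.

We estimate the inverse without having a formula for it. In finite volume,
let $G_\tb$ be the Green's function of a walk that has already spent time
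$t_x$ at each site $x$, and let $v$ be a column of $G_\ob^{-1}$. A
resolvent identity expresses $(G_\tb-G_\ob)v$ in terms of the same quantity
at other values of $\tb$. A weighted supremum $M$ of this quantity is
finite because the volume is finite, and the identity gives $M\le Cg(1+M)$.
Hence $M=O(g)$, and the decay of $v$ is read off at $\tb=\ob$.

Two further observations shorten the rest of the proof. The mass term in
the resulting convolution equation has a favourable sign, so only the
massless free Green's function has to be studied. Also, the same resolvent
identity controls the dependence on the chemical potential, so no
exponential decay is needed.

We import three classical facts: the asymptotics \eqref{eq:S} of the free
Green's function, the random walk representation \eqref{eq:BFS}, and the
Griffiths--Ginibre inequality \eqref{eq:Ginibre}. For the Edwards model
only the first is needed.

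\section{The free walk and its local times}
\label{sec:walk}

Throughout, $d\ge5$. A function on $\ZZ^d$ is \emph{symmetric} if it is
invariant under permutations and sign changes of the coordinates. We write
$|x|$ for the Euclidean norm, $\ast$ for convolution on $\ZZ^d$, and
\[
  \delta(x)=\indic{x=0},\qquad w_p(x)=(1+|x|)^{-p}.
\]

\subsection{Infinite volume}

We fix jump rates $J\colon\ZZ^d\to\RR$ of the generality allowed
in~\cite{BHH21}.

\begin{assumptions}
  \label{ass:J}
  The function $J$ is symmetric and has finite support. It satisfies
  $J(x)\ge0$ for $x\ne0$ and $-J(0)=\hJ:=\sum_{x\ne0}J(x)$. The set
  $\{x: J(x)>0\}$ generates $\ZZ^d$.
\end{assumptions}

Positive constants $c,C,C_1,\dots$ depend only on $d$ and $J$, and $C_\eps$
may also depend on $\eps$. Let $X$ be the continuous-time random walk with
generator $\Delta_{x,y}=J(y-x)$, and let $E_a$ denote expectation when
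$X_0=a$. The \emph{free Green's function}
$S(x)=\int_0^\infty d\ell\,E_0[\indic{X_\ell=x}]$ is positive and
symmetric. It satisfies
\begin{equation}
  \label{eq:S}
  J\ast S=-\delta,\qquad
  S(x)=c_J|x|^{2-d}+O(|x|^{-d})\quad\text{as }|x|\to\infty,
\end{equation}
with $c_J>0$; see~\cite[Theorem~4.3.1]{LL10}. In particular
$c\,w_{d-2}\le S\le C\,w_{d-2}$. We need two elementary convolution
estimates, whose constants may also depend on the exponents.

\begin{lemma}[Proof in Appendix~\ref{app}]
  \label{lem:conv}
  \leavevmode
  \begin{enumerate}
  \item[(i)] If $p>d$ and $0\le q\le p$, then $w_p\ast w_q\le Cw_q$.
  \item[(ii)] Let $j\ge0$ be an integer and $j<\sigma<j+1$. Suppose that
    $|f|\le w_{d+\sigma}$, and that $\sum_yf(y)Q(y)=0$ for all polynomials
    $Q$ of degree at most $j$. Then $|f\ast S|\le Cw_{d+\sigma-2}$.
  \end{enumerate}
\end{lemma}

Since $2(d-2)>d$, part (i) gives
\begin{equation}
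  \label{eq:bubble}
  S^2\ast S^2\le C_1S^2 ,
\end{equation}
where $S^2$ is the pointwise square.

\subsection{Finite volume}

When a finite set $\Lambda\subset\ZZ^d$ is given, $X$ denotes the walk
killed on leaving $\Lambda$, and an integrand containing $X_\ell$ is zero
if the walk has been killed by time $\ell$. The expected lifetime is
finite. The restriction of $\Delta$ to $\Lambda\times\Lambda$ is denoted by
$\Delta^\Lambda$; it is negative definite. The vector
$\taub_\ell=(\tau_{\ell,x})_{x\in\Lambda}$ of \emph{local times} is defined
by $\tau_{\ell,x}=\int_0^\ell dr\,\indic{X_r=x}$.

\section{The interacting Green's function}
\label{sec:green}

Fix a finite $\Lambda$, $g>0$ and $\nu\in\RR$, and put $V(s)=gs^2+\nu s$.
We call a vector $\tb\in[0,\infty)^\Lambda$ a \emph{history}. Each model is
specified by a smooth, positive and bounded function $\tb\mapsto Z_\tb$.
Its \emph{Green's function} is the matrix with finite non-negative entries
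\begin{equation}
  \label{eq:G}
  G^\Lambda_{\nu,\tb}(a,b)
  =\int_0^\infty d\ell\;E_a\big[Y_{\tb,\taub_\ell}\indic{X_\ell=b}\big],
  \qquad
  Y_{\tb,\sbb}=\frac{Z_{\tb+\sbb}}{Z_\tb},
  \qquad a,b\in\Lambda .
\end{equation}
We abbreviate $G^\Lambda_{\nu,\ob}$ to $G^\Lambda_\nu$.

\subsection{The two models}

\begin{definition}
  The \emph{Edwards model}, which we label by $n=0$, has
  $Z_\tb=\exp\{-\sum_{x\in\Lambda}V(t_x)\}$. For $n=1,2$, let $\mu$ be the
  centred Gaussian measure on $(\RR^n)^\Lambda$ whose $n$ components are
  independent with covariance $(-\Delta^\Lambda)^{-1}$. The
  \emph{$n$-component $g|\varphi|^4$ model} has
  \begin{equation}
    \label{eq:Z}
    Z_\tb=\int d\mu(\varphi)\,
    \exp\Big\{-\sum_{x\in\Lambda}V\big(\tfrac12|\varphi_x|^2+t_x\big)\Big\}.
  \end{equation}
\end{definition}

For $n=1,2$ let $\pair{\cdot}_\tb$ be expectation for the probability
measure proportional to the measure integrated in \eqref{eq:Z}. The random
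walk representation of Brydges, Fr\"ohlich and Spencer~\cite{BFS82} and
Dynkin~\cite{Dyn83} (see also~\cite[Theorem~11.2.3]{BBS19}) identifies
\eqref{eq:G} with the spin two-point function:
\begin{equation}
  \label{eq:BFS}
  G^\Lambda_{\nu,\tb}(a,b)=\tfrac1n\pair{\varphi_a\cdot\varphi_b}_\tb .
\end{equation}
The Griffiths--Ginibre inequality (\cite{Gin70}, \cite[Lemmas~11.3
and~11.4]{FFS92}) concerns probability measures on $(\RR^n)^\Lambda$, with
$n=1,2$, whose density is proportional to
\[
  \exp\Big\{\sum_{x\ne y}\beta_{xy}\,\varphi_x\cdot\varphi_y
  -\sum_x\big(\tfrac g4|\varphi_x|^4+m_x|\varphi_x|^2\big)\Big\},
  \qquad \beta_{xy}\ge0,\quad m_x\in\RR .
\]
It states that, for all sites $a,b,x,y$, distinct or not,
\begin{equation}
  \label{eq:Ginibre}
  \operatorname{Cov}(\varphi_a\cdot\varphi_b,\ \varphi_x\cdot\varphi_y)\ge0 .
\end{equation}
The next lemma collects the properties of the models that we use.

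\begin{lemma}
  \label{lem:model}
  Let $n\in\{0,1,2\}$.
  \begin{enumerate}
  \item[(i)] For $h\ge0$,
    $G^\Lambda_{\nu+2gh,\tb}=G^\Lambda_{\nu,\tb+(h,\dots,h)}$.
  \item[(ii)] The entries of $G^\Lambda_{\nu,\tb}$ are non-increasing in
    $\nu$ and in each $t_x$. Those of $G^\Lambda_\nu$ are non-decreasing in
    $\Lambda$.
  \item[(iii)] The \emph{killing rate}
    $\kappa_\tb(x):=-\partial_{t_x}\log Z_\tb$ is given by
    \begin{equation}
      \label{eq:kappa}
      \kappa_\tb(x)=\nu+2gt_x+gn\,G^\Lambda_{\nu,\tb}(x,x).
    \end{equation}
  \end{enumerate}
\end{lemma}

\begin{proof}
  Part (i) follows from $V(s+h)=gs^2+(\nu+2gh)s+V(h)$, because constant
  factors cancel in $Y$. For $n=0$, parts (ii) and (iii) are immediate from
  the formula for $Z$ and from
  $Y_{\tb,\sbb}=\exp\{-\sum_x(V(s_x)+2gt_xs_x)\}$.

  Let $n=1,2$. By \eqref{eq:Ginibre}, $\pair{\varphi_a\cdot\varphi_b}$ is
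  non-increasing in each $m_x$ and non-decreasing in each $\beta_{xy}$.
  Raising $\nu$ or $t_x$ raises $m_x$. For $\Lambda'\subset\Lambda$,
  setting the couplings between $\Lambda'$ and $\Lambda\setminus\Lambda'$
  to zero leaves the model in $\Lambda'$ as an independent factor. With
  \eqref{eq:BFS} this proves (ii). Finally,
  $\kappa_\tb(x)=\pair{V'(\frac12|\varphi_x|^2+t_x)}_\tb$, which is
  \eqref{eq:kappa} by \eqref{eq:BFS}.
\end{proof}

The name of $\kappa$ comes from the chain rule: between the jumps of the
walk,
\begin{equation}
  \label{eq:chain}
  \frac{d}{dr}\log Z_{\tb+\taub_r}=-\kappa_{\tb+\taub_r}(X_r).
\end{equation}

\subsection{Main result}

By Lemma~\ref{lem:model}(ii), $G^\Lambda_\nu(a,b)$ increases to its
supremum over all finite $\Lambda$ as $\Lambda\uparrow\ZZ^d$. This supremum
is invariant under lattice symmetries, so it has the form $G_\nu(b-a)$ with
$G_\nu\colon\ZZ^d\to[0,\infty]$ symmetric. The \emph{susceptibility} and
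the \emph{critical value} are
\[
  \chi(\nu)=\sum_xG_\nu(x),\qquad
  \nu_c=\inf\{\nu\in\RR:\chi(\nu)<\infty\}.
\]
By monotonicity, $\chi(\nu)<\infty$ for all $\nu>\nu_c$. Since
$\kappa\ge\nu$, \eqref{eq:chain} gives $Y_{\tb,\taub_\ell}\le e^{-\nu\ell}$
while the walk is alive. Therefore
\begin{equation}
  \label{eq:start}
  G_\nu\le S\ \text{ for }\nu\ge0,\qquad
  \chi(\nu)\le\nu^{-1}\ \text{ for }\nu>0,\qquad \nu_c\le0 .
\end{equation}
The following is \cite[Theorem~3.6]{BHH21}, with an error term.

\begin{theorem}
  \label{thm:main}
  Let $d\ge5$ and $n\in\{0,1,2\}$, and let $J$ satisfy
  Assumptions~\ref{ass:J}. There is $g_0=g_0(d,J)>0$ such that, for
  $0<g<g_0$, the critical value $\nu_c$ is finite and $G_{\nu_c}(x)$ is
  finite for every $x$. Moreover, there is $C_*=C_*(g,n,J)>0$ such that,
  for every $\eps>0$,
  \[
    G_{\nu_c}(x)=\frac{C_*}{|x|^{d-2}}+O\Big(\frac1{|x|^{d-\eps}}\Big)
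    \qquad\text{as }|x|\to\infty .
  \]
\end{theorem}

\subsection{Related work}

To our knowledge, the shortest existing route to Theorem~\ref{thm:main}
has three parts: the expansion and diagrammatic estimates
of~\cite[Sections~5--9]{BHH21}, a continuity argument based on a Simon
inequality~\cite[Section~10]{BHH21}, and a deconvolution theorem. The last
part, for which \cite{BHH21} uses \cite{BHK18} and~\cite{Hara08}, has been
greatly simplified by Slade~\cite{Slade22} and by Liu and
Slade~\cite{LS24}. The error term above is the one obtained
in~\cite{LS24}. These works still rest on the lace expansion and its
bounds. Duminil-Copin, Markar, Panis and Slade~\cite{DMPS26} avoid the lace
expansion for a wide class of models. Their method gives upper bounds of
order $|x|^{-(d-2-\eps)}$ rather than asymptotics.

Several of our ingredients are borrowed. The Green's function with a
history is taken from~\cite{BHH21}. Lemma~\ref{lem:resolvent} is a relative
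of the identity that generates the expansion
in~\cite[Section~5.3]{BHH21}, and of the comparison of histories used by
van der Hofstad and Holmes~\cite{HH12}. Those papers iterate their
identities, whereas we use ours once. Corollary~\ref{cor:lebowitz} is an
inequality of Lebowitz type. Such inequalities were derived from walk
representations in~\cite{BFS82}, and finite-difference forms like
Lemma~\ref{lem:difference} are central in~\cite{DMPS26}. The bootstrap goes
back to~\cite{BFS83,Slade87}. From Bolthausen, van der Hofstad and
Kozma~\cite{BHK18} we take the use of Cauchy--Schwarz in \eqref{eq:CS}, and
the idea of convolving with $S$ and summing a Neumann series;
Lemma~\ref{lem:conv}(ii) is a variant of their estimate for such
convolutions. Cancelling a second moment with a multiple of $J$ is as
in~\cite{HHS03,Slade22,LS24}.

\section{The infrared bound and plan of the proof}
\label{sec:plan}

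From now on $n\in\{0,1,2\}$ and $0<g<g_0$. The constant $g_0=g_0(d,J)\le1$
will be decreased finitely many times. Most of the work goes into the
following bound.

\begin{theorem}
  \label{thm:IRB}
  The critical value satisfies $-Cg\le\nu_c\le0$, and $G_\nu\le2S$ for all
  $\nu\ge\nu_c$.
\end{theorem}

\subsection{The three steps}

\paragraph{Step one.}
We assume a weaker bound and derive a convolution equation.

\begin{proposition}[Proof in Section~\ref{sec:infinite}]
  \label{prop:equation}
  Suppose that $\nu>\nu_c$ and $G_\nu\le3S$. Then $\nu\ge-Cg$, and there is
  a symmetric function $K_\nu$ such that
  \begin{gather}
    \label{eq:equation}
    G_\nu+\chi(\nu)^{-1}\,S\ast G_\nu=S+K_\nu\ast G_\nu,\\
    \label{eq:K}
    |K_\nu|\le C_\eps\,g\,w_{d+2-\eps}\qquad\text{for every }\eps\in(0,1).
  \end{gather}
\end{proposition}

\paragraph{Step two.}
The second term on the left of \eqref{eq:equation} is non-negative, and we
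discard it. By \eqref{eq:K} with $\eps=\frac12$ and
Lemma~\ref{lem:conv}(i), we get $G_\nu\le S+3|K_\nu|\ast S\le(1+Cg)S$. Thus,
for $g_0$ small,
\begin{equation}
  \label{eq:improve}
  \nu>\nu_c\ \text{ and }\ G_\nu\le3S
  \quad\Longrightarrow\quad G_\nu\le2S .
\end{equation}

\paragraph{Step three.}
We lower $\nu$ in small steps, using the next lemma to recover the
hypothesis of \eqref{eq:improve} each time. Products of Green's functions
in finite volume are matrix products, and inequalities hold entry by entry.

\begin{lemma}[Proof in Section~\ref{sec:resolvent}]
  \label{lem:difference}
  For finite $\Lambda$ and $\nu<\nu'$,
  \[
    0\le G^\Lambda_\nu-G^\Lambda_{\nu'}
    \le(\nu'-\nu)\,G^\Lambda_{\nu'}G^\Lambda_\nu .
  \]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:IRB}}

Fix $\nu_*>\nu_c$. Suppose that $\nu_*\le\nu<\nu'$ and $G_{\nu'}\le2S$. For
finite $\Lambda$ let
\[
  f=\max_{a,b\in\Lambda}\frac{G^\Lambda_\nu(a,b)}{S(b-a)}<\infty .
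\]
For each $x$, one of $|x-a|$ and $|b-x|$ is at least $|b-a|/2$. In the
product $G^\Lambda_\nu(a,x)G^\Lambda_\nu(x,b)$ we bound the corresponding
factor by $CfS(b-a)$, and we sum the other factor over $x$. This gives
\[
  (G^\Lambda_{\nu'}G^\Lambda_\nu)(a,b)
  \le(G^\Lambda_\nu G^\Lambda_\nu)(a,b)\le C_2\,\chi(\nu_*)\,f\,S(b-a).
\]
By Lemma~\ref{lem:difference}, $f\le2+(\nu'-\nu)C_2\chi(\nu_*)f$. Hence
$f\le3$ whenever $\nu'-\nu\le(3C_2\chi(\nu_*))^{-1}$. As $\Lambda$ is
arbitrary, $G_\nu\le3S$ for such $\nu$, and then $G_\nu\le2S$ by
\eqref{eq:improve}. The bound holds on $[0,\infty)$ by \eqref{eq:start},
and the step size depends only on $\nu_*$, so finitely many steps reach
$\nu_*$. Thus $G_\nu\le2S$ for all $\nu>\nu_c$.

Proposition~\ref{prop:equation} now shows that every $\nu>\nu_c$ is at
least $-Cg$, so $\nu_c\ge-Cg$. By Lemma~\ref{lem:difference},
$G^\Lambda_\nu\uparrow G^\Lambda_{\nu_c}$ as $\nu\downarrow\nu_c$.
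Interchanging the suprema over $\Lambda$ and $\nu$ gives
\begin{equation}
  \label{eq:monotone}
  G_\nu\uparrow G_{\nu_c}\qquad\text{as }\nu\downarrow\nu_c ,
\end{equation}
and therefore $G_{\nu_c}\le2S$. \qed

\section{The resolvent identity}
\label{sec:resolvent}

In this section and the next, $\Lambda$ and $\nu$ are fixed, we write
$G_\tb=G^\Lambda_{\nu,\tb}$, and sums over sites run over $\Lambda$. Let
$(\mathcal F_r)$ be the filtration of the walk. The Markov property at time
$r$ and \eqref{eq:G} give
\begin{equation}
  \label{eq:markov}
  \int_r^\infty d\ell\;
  E_a\big[Y_{\sbb+\taub_r,\,\taub_\ell-\taub_r}\indic{X_\ell=b}
  \,\big|\,\mathcal F_r\big]=G_{\sbb+\taub_r}(X_r,b).
\end{equation}
As a first consequence, write $\tau_{\ell,z}=\int_0^\ell dr\,\indic{X_r=z}$
and
$Y_{\tb,\taub_\ell}=Y_{\tb,\taub_r}Y_{\tb+\taub_r,\taub_\ell-\taub_r}$.
By \eqref{eq:markov} and Lemma~\ref{lem:model}(ii),
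\begin{align}
  \int_0^\infty d\ell\;
  E_a\big[Y_{\tb,\taub_\ell}\,\tau_{\ell,z}\indic{X_\ell=x}\big]
  &=\int_0^\infty dr\;
  E_a\big[Y_{\tb,\taub_r}\indic{X_r=z}\,G_{\tb+\taub_r}(z,x)\big]\notag\\
  &\le G_\ob(a,z)\,G_\ob(z,x).
  \label{eq:visit}
\end{align}

\begin{lemma}
  \label{lem:resolvent}
  For all histories $\sbb,\tb$ and all $a,b\in\Lambda$,
  \begin{equation}
    \label{eq:resolvent}
    G_\sbb(a,b)-G_\tb(a,b)=\int_0^\infty dr\;
    E_a\big[Y_{\tb,\taub_r}\,
    (\kappa_{\tb+\taub_r}-\kappa_{\sbb+\taub_r})(X_r)\,
    G_{\sbb+\taub_r}(X_r,b)\big].
  \end{equation}
\end{lemma}

\begin{proof}
  Fix a path that is alive at time $\ell$. We give it the history $\tb$
  before time $r$ and the history $\sbb$ afterwards. That is, for
  $0\le r\le\ell$ we set
  \[
    \Phi(r)=Y_{\tb,\taub_r}\,Y_{\sbb+\taub_r,\,\taub_\ell-\taub_r}
    =\frac{Z_{\tb+\taub_r}}{Z_\tb}\,
    \frac{Z_{\sbb+\taub_\ell}}{Z_{\sbb+\taub_r}} .
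  \]
  This function is continuous and piecewise smooth, with
  $\Phi(0)=Y_{\sbb,\taub_\ell}$ and $\Phi(\ell)=Y_{\tb,\taub_\ell}$. By
  \eqref{eq:chain},
  \[
    Y_{\sbb,\taub_\ell}-Y_{\tb,\taub_\ell}
    =\int_0^\ell dr\,
    (\kappa_{\tb+\taub_r}-\kappa_{\sbb+\taub_r})(X_r)\,\Phi(r).
  \]
  Multiply by $\indic{X_\ell=b}$, take the expectation, integrate over
  $\ell$, and apply \eqref{eq:markov}. To justify Fubini's theorem, note
  that the difference of killing rates is bounded, by \eqref{eq:kappa} and
  $0\le G_{\tb+\taub_r},G_{\sbb+\taub_r}\le G_\ob$. With that difference
  replaced by $1$, the integral is at most $(G_\tb G_\ob)(a,b)<\infty$.
\end{proof}

\begin{corollary}
  \label{cor:lebowitz}
  If $s_z\le t_z$ for all $z$, then
  \[
    0\le G_\sbb(a,b)-G_\tb(a,b)
    \le2g\sum_zG_\tb(a,z)\,(t_z-s_z)\,G_\sbb(z,b).
  \]
\end{corollary}

\begin{proof}
  The lower bound is Lemma~\ref{lem:model}(ii). That lemma and
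  \eqref{eq:kappa} also give
  $(\kappa_{\tb+\taub_r}-\kappa_{\sbb+\taub_r})(z)\le2g(t_z-s_z)$ and
  $0\le G_{\sbb+\taub_r}\le G_\sbb$. Insert these bounds into
  \eqref{eq:resolvent}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:difference}]
  In Corollary~\ref{cor:lebowitz} take $\sbb=\ob$ and $t_z=(\nu'-\nu)/2g$
  for all $z$, and use Lemma~\ref{lem:model}(i).
\end{proof}

\section{The inverse in finite volume}
\label{sec:finite}

The following estimate takes the place of the lace expansion.

\begin{proposition}
  \label{prop:inverse}
  Suppose that $G_\ob(a,b)\le3S(a-b)$ for all $a,b\in\Lambda$. Then $G_\ob$
  is invertible, and
  \[
    G_\ob^{-1}=-\Delta^\Lambda+\nu I-\Psi^\Lambda
    \qquad\text{with}\qquad
    |\Psi^\Lambda(a,y)|\le Cg\,S(a-y)^3 .
  \]
\end{proposition}

\begin{proof}
  Fix $y\in\Lambda$ and $\theta\in\{0,1\}$, and let $v\in\RR^\Lambda$ be
  any vector such that $(G_\ob v)(a)=\theta\indic{a=y}$ for all $a$. The
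  case $\theta=0$ will give invertibility, and the case $\theta=1$ will
  give the bound. Set $u_\tb=G_\tb v$. Let $M\ge0$ be the least constant
  such that
  \begin{equation}
    \label{eq:M}
    |u_\tb(a)-u_\ob(a)|\le M\,S(a-y)\sum_zt_z\,S(z-y)^2
    \qquad\text{for all $a$ and $\tb$.}
  \end{equation}
  It is finite by Corollary~\ref{cor:lebowitz}, because $G_\tb\le G_\ob$,
  the set $\Lambda$ is finite, and $S>0$.

  \medskip\noindent\emph{Bound on $M$.}
  By \eqref{eq:kappa}, Corollary~\ref{cor:lebowitz} and the hypothesis, all
  histories $\sbb,\tb$ satisfy
  \[
    |\kappa_{\tb+\sbb}(x)-\kappa_\sbb(x)|
    \le2gt_x+2g^2n\sum_zG_\ob(x,z)\,t_z\,G_\ob(z,x)
    \le C_3g\sum_zt_z\,S(z-x)^2 .
  \]
  Take $\sbb=\ob$ in \eqref{eq:resolvent}, multiply by $v(b)$, and sum over
  $b$. The last bound then gives
  \begin{equation}
    \label{eq:uI}
    |u_\tb(a)-u_\ob(a)|\le C_3g\sum_zt_z\sum_xS(z-x)^2\,I(x),
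  \end{equation}
  where
  \[
    I(x)=\int_0^\infty dr\;
    E_a\big[Y_{\tb,\taub_r}\,|u_{\taub_r}(x)|\,\indic{X_r=x}\big].
  \]
  We now apply \eqref{eq:M} to the random history $\taub_r$:
  \[
    |u_{\taub_r}(x)|\le\theta\indic{x=y}
    +M\,S(x-y)\sum_{z'}\tau_{r,z'}\,S(z'-y)^2 .
  \]
  By \eqref{eq:visit} and the hypothesis, it follows that
  \[
    I(x)\le3\theta\indic{x=y}S(a-y)
    +9M\,S(x-y)\sum_{z'}S(a-z')\,S(z'-x)\,S(z'-y)^2 .
  \]
  By Cauchy--Schwarz and \eqref{eq:bubble}, the sum over $z'$ is at most
  \begin{equation}
    \label{eq:CS}
    \big[(S^2\ast S^2)(a-y)\,(S^2\ast S^2)(x-y)\big]^{1/2}
    \le C_1\,S(a-y)\,S(x-y).
  \end{equation}
  Insert this into \eqref{eq:uI}, and use \eqref{eq:bubble} again for the
  sum over $x$. The result is
  \[
    |u_\tb(a)-u_\ob(a)|
    \le C_3g\,(3\theta+9C_1^2M)\,S(a-y)\sum_zt_z\,S(z-y)^2 .
  \]
  This has the form \eqref{eq:M}, so $M\le C_3g(3\theta+9C_1^2M)$. Choose
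  $g_0$ with $9C_1^2C_3g_0\le\frac12$. Since $M$ is finite, we conclude
  that
  \begin{equation}
    \label{eq:Mbound}
    M\le6C_3\,g\,\theta .
  \end{equation}

  \medskip\noindent\emph{Recovering $v$.}
  Fix $a$, and let $\eb$ be the history with entry $1$ at $a$ and $0$
  elsewhere. Decomposing \eqref{eq:G} at the first jump gives, for $h\ge0$,
  \[
    e^{-\hJ h}Z_{h\eb}\,u_{h\eb}(a)
    =\int_h^\infty dr\;e^{-\hJ r}Z_{r\eb}
    \Big(v(a)+\sum_{x\ne a}J(x-a)\,u_{r\eb}(x)\Big),
  \]
  where $r-h$ is the time spent at $a$. The integrand is continuous by
  Corollary~\ref{cor:lebowitz}. We may therefore differentiate from the
  right at $h=0$, and we obtain
  \[
    v(a)=(-\Delta^\Lambda u_\ob)(a)+\kappa_\ob(a)\,u_\ob(a)
    -\frac{d}{dh}u_{h\eb}(a)\Big|_{h=0}.
  \]
  By \eqref{eq:M}, the derivative has absolute value at most $MS(a-y)^3$.
  By \eqref{eq:kappa}, $|\kappa_\ob(a)-\nu|\le6gS(0)$. Since
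  $u_\ob(x)=\theta\indic{x=y}$, \eqref{eq:Mbound} yields
  \[
    \big|v(a)-\theta\,(-\Delta^\Lambda+\nu I)_{a,y}\big|
    \le Cg\,\theta\,S(a-y)^3 .
  \]
  For $\theta=0$ this says that $G_\ob v=0$ implies $v=0$, so $G_\ob$ is
  invertible. For $\theta=1$ we have $v(a)=G_\ob^{-1}(a,y)$, and it is the
  bound on $\Psi^\Lambda$.
\end{proof}

\section{The convolution equation in infinite volume}
\label{sec:infinite}

\begin{proof}[Proof of Proposition~\ref{prop:equation}]
  Since $G^\Lambda_\nu(a,b)\le G_\nu(b-a)\le3S(a-b)$,
  Proposition~\ref{prop:inverse} applies in every volume. Let $\Lambda$ be
  a cube centred at the origin. For $x\in\Lambda$,
  \[
    \sum_{y\in\Lambda}\big(-J(y)+\nu\delta(y)-\Psi^\Lambda(0,y)\big)\,
    G^\Lambda_\nu(y,x)=\delta(x).
  \]
  The matrix $G^\Lambda_\nu$ is invariant under the symmetries of the cube,
  and hence so is its inverse. Thus $\Psi^\Lambda(0,\cdot)$, extended by
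  zero, is symmetric. It is bounded by $CgS^3\le Cg\,w_{d+4}$, because
  $3(d-2)\ge d+4$. Along a subsequence of cubes it converges pointwise to a
  symmetric function $\Psi$ with the same bound. By dominated convergence,
  \[
    (-J+\nu\delta-\Psi)\ast G_\nu=\delta .
  \]
  All the functions here are summable, since $\nu>\nu_c$. Summing over
  $\ZZ^d$ gives $\nu-\sum_y\Psi(y)=\chi(\nu)^{-1}>0$, and in particular
  $\nu\ge-Cg$. With $\Pi=\Psi-(\sum_y\Psi(y))\,\delta$, the equation
  becomes
  \[
    \big(-J+\chi(\nu)^{-1}\delta-\Pi\big)\ast G_\nu=\delta .
  \]
  We convolve this with the bounded function $S$ and use $J\ast S=-\delta$.
  The result is \eqref{eq:equation}, with the symmetric function
  $K_\nu=\Pi\ast S$.

  To prove \eqref{eq:K}, put
  \[
    \lambda=\frac{\sum_y|y|^2\Pi(y)}{\sum_y|y|^2J(y)},\qquad
    f=\Pi-\lambda J .
  \]
  Then $|\lambda|\le Cg$, $|f|\le Cg\,w_{d+4}$, and
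  $K_\nu=f\ast S-\lambda\delta$. The function $f$ is symmetric, and
  $\sum_yf(y)=\sum_y|y|^2f(y)=0$. By symmetry, $f$ therefore sums to zero
  against each $y_i^2$ and against every monomial of degree at most three
  with an odd exponent. So it annihilates all polynomials of degree at most
  three. Lemma~\ref{lem:conv}(ii) with $j=3$ and $\sigma=4-\eps$ gives
  \eqref{eq:K}.
\end{proof}

\section{Asymptotics at the critical point}
\label{sec:asymptotics}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The finiteness statements are contained in Theorem~\ref{thm:IRB}. That
  theorem also shows that Proposition~\ref{prop:equation} applies for all
  $\nu>\nu_c$.

  We first check that the mass term disappears at $\nu_c$. Let
  $\nu<\nu_c<\nu'$ and $\chi_\Lambda=\max_a\sum_bG^\Lambda_\nu(a,b)$. By
  Lemma~\ref{lem:difference},
  \[
    \chi_\Lambda\le\chi(\nu')+(\nu'-\nu)\,\chi(\nu')\,\chi_\Lambda .
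  \]
  If $(\nu'-\nu)\chi(\nu')<1$, then $\chi_\Lambda$ is bounded uniformly in
  $\Lambda$, which contradicts $\chi(\nu)=\infty$. Letting
  $\nu\uparrow\nu_c$ gives $\chi(\nu')^{-1}\le\nu'-\nu_c$.

  By \eqref{eq:K}, there is a sequence $\nu\downarrow\nu_c$ along which
  $K_\nu$ converges pointwise to a symmetric function $K$, and $K$
  satisfies \eqref{eq:K}. We have $S\ast G_\nu\le2\sum_xS(x)^2<\infty$. So
  \eqref{eq:equation}, \eqref{eq:monotone} and dominated convergence give
  \[
    G_{\nu_c}=S+K\ast G_{\nu_c}.
  \]
  For $g_0$ small, \eqref{eq:K} with $\eps=\frac12$ implies
  $\sum_x|K(x)|\le\frac12$. As $G_{\nu_c}$ is bounded, iteration yields
  \[
    G_{\nu_c}=A\ast S,\qquad A=\delta+\sum_{i\ge1}K^{\ast i},\qquad
    \bar A:=\sum_xA(x)=\Big(1-\sum_xK(x)\Big)^{-1}\in[\tfrac23,2].
  \]

  Let $\eps\in(0,1)$ and $p=d+2-\eps$. If $y_1+\dots+y_i=x$, then
  $1+|y_l|\ge(1+|x|)/i$ for some $l$. Bounding the $l$th factor of the
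  convolution by \eqref{eq:K} and summing the others gives
  $|K^{\ast i}|\le C_\eps\,i^{p+1}2^{1-i}w_p$. Hence $|A|\le C_\eps w_p$.
  The function $A-\bar A\delta$ is symmetric with sum zero, so it
  annihilates polynomials of degree at most one. Lemma~\ref{lem:conv}(ii)
  with $j=1$ and $\sigma=2-\eps$ gives
  \[
    |G_{\nu_c}-\bar AS|=|(A-\bar A\delta)\ast S|\le C_\eps\,w_{d-\eps}.
  \]
  By \eqref{eq:S}, the theorem holds with $C_*=\bar Ac_J$.
\end{proof}

\appendix
\section{Convolution estimates}
\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:conv}(i)]
  Consider the sum over $y$ of $w_p(y)w_q(x-y)$. If $|x-y|\ge|x|/2$, the
  summand is at most $Cw_p(y)w_q(x)$. Otherwise $|y|\ge|x|/2\ge|x-y|$, and
  the summand is at most $w_q(y)w_p(x-y)\le Cw_q(x)w_p(x-y)$. Since $w_p$
  is summable, the claim follows.
\end{proof}

For part (ii), let $\nabla_i$ be the forward difference in the $i$th
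coordinate, and use multi-index notation. We recall the proof of the
standard bound
\begin{equation}
  \label{eq:gradient}
  |\nabla^\alpha S|\le C_\alpha\,w_{d-2+|\alpha|}.
\end{equation}
By Assumptions~\ref{ass:J}, $\omega(k)=\sum_yJ(y)(1-\cos k\cdot y)$ is
smooth and even, and is comparable to $|k|^2$ on $[-\pi,\pi]^d$. We have
\[
  \nabla^\alpha S(x)=\int_{[-\pi,\pi]^d}\frac{dk}{(2\pi)^d}\,
  e^{ik\cdot x}q(k),\qquad
  q(k)=\frac{\prod_l(e^{ik_l}-1)^{\alpha_l}}{\omega(k)},
\]
and $|\partial^\beta q(k)|\le C_{\alpha,\beta}|k|^{|\alpha|-2-|\beta|}$.
For $x\ne0$, split $q$ with a smooth cutoff on the scale $1/|x|$. The part
supported in $|k|\le2/|x|$ contributes $O(|x|^{2-d-|\alpha|})$. In the part
supported in $|k|\ge1/|x|$, integrate by parts $d+|\alpha|$ times in the
direction of the largest coordinate of $x$. This bounds it by
$C|x|^{-d-|\alpha|}\int_{|k|\ge1/|x|}|k|^{-d-2}dk$, which is of the same
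order.

\begin{proof}[Proof of Lemma~\ref{lem:conv}(ii)]
  Fix $x$ and let $R=1+|x|$. Define the discrete Taylor polynomial and its
  remainder by
  \[
    Q(y)=\sum_{|\alpha|\le j}\nabla^\alpha S(x)\prod_l\binom{y_l}{\alpha_l},
    \qquad \rho(y)=S(x+y)-Q(y).
  \]
  By hypothesis, $(f\ast S)(x)=\sum_yf(-y)\rho(y)$. We must bound this by
  $CR^{2-d-\sigma}$.

  The differences of $\rho$ of order at most $j$ vanish at $0$. Those of
  order $j+1$ equal those of $S(x+\cdot)$, so by \eqref{eq:gradient} they
  are $O(R^{1-d-j})$ in the ball $|y|\le|x|/2$. A shortest
  nearest-neighbour path from $0$ to $y$ stays within distance $|y|$ of the
  origin. Summing along such paths $j+1$ times gives
  $|\rho(y)|\le C|y|^{j+1}R^{1-d-j}$ in the ball. As $\sigma<j+1$, the ball
  contributes at most $CR^{j+1-\sigma}R^{1-d-j}=CR^{2-d-\sigma}$.

  Outside the ball we bound the two terms of $\rho$ separately. There
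  $|Q(y)|\le C(1+|y|)^jR^{2-d-j}$ by \eqref{eq:gradient}. As $\sigma>j$,
  the term $Q$ contributes at most $CR^{j-\sigma}R^{2-d-j}$. The term
  $S(x+y)$ contributes at most $CR^{-d-\sigma}R^2$ from $|x+y|\le R$, and
  at most $CR^{-\sigma}R^{2-d}$ from $|x+y|>R$. Each of these three bounds
  equals $CR^{2-d-\sigma}$.
\end{proof}

\end{document}
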